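\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rf}{\textsc{RF}}
\newcommand{\myparagraph}[1]{\smallskip\noindent\emph{#1}}

\begin{document}
\title{Online Packing Linear Programs under Every Symmetric Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study packing LP's whose columns arrive in random order. If all entries are at most 1, a right-hand side $B$ of order $\epsilon^{-2}\log d$ is known to allow a $(1-\epsilon)$-competitive algorithm, where $d$ is the column sparsity. We show that $B=O(\epsilon^{-2}p\gamma)$ suffices for every $p\ge1$, where $\gamma$ is the profit-weighted \emph{average} $\ell_p$ norm of the columns in an optimal solution. There is no further dependence on the dimensions, the sparsity or the largest entry. For columns in the unit ball of an arbitrary symmetric norm, we determine the required $B$ up to an absolute constant factor for all sufficiently small $\epsilon$. For the $\ell_p$ norms, including the usual $\ell_\infty$, we determine the order of the optimal guarantee for every $B\ge1$ and every number of rows, and its leading constant when $B$ is large but the ratio is small. The main tool is an admission rule that reserves more room for an entry the further down it ranks in its column.
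\end{abstract}

\section{Introduction}

An online allocation rule hands out limited resources before it knows who else will ask for them. This costs little when the requests come in random order and each is small compared with the supply. The size of a request is traditionally measured by its largest demand, and the resulting guarantees pay a factor that grows with the number of resources it touches. We ask which measure of size the problem actually calls for.

\myparagraph{The Model.} There is a fixed, unknown program
\begin{equation}\label{LP}\tag{LP}
\OPT=\max\Big\{\sum_{j=1}^n\pi_jx_j:\ \sum_{j=1}^n a^j_ix_j\le B\ \ \forall i\in[m],\quad x\in[0,1]^n\Big\},
\end{equation}
with $\pi_j\ge0$ and $a^j\in\R^m_+$. The algorithm knows $n$ and $B$, sees the columns $(\pi_j,a^j)$ in uniformly random order, and fixes $x_j\in[0,1]$ on arrival. Its solution must always be feasible. It is $\rho$-competitive if its expected value is at least $\rho\,\OPT$.

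The $k$th largest entry $a_{(k)}$ of a column has \emph{rank} $k$, with ties broken by row index. A \emph{profile} is a nonzero vector $w_1\ge\dots\ge w_m\ge0$. Let $\|a\|_w$ be the least $\gamma$ such that $a_{(k)}\le\gamma w_k$ for all $k$ (or $\infty$ if there is none). Let $\rho(w,B)$ be the supremum of the competitive ratios achievable on LP's with $\|a^j\|_w\le1$ for all $j$.

A symmetric norm has the profile $w_k=1/\|e_1+\dots+e_k\|$. It satisfies $\|a\|_w\le\|a\|$, with equality for \emph{flat} columns, whose nonzero entries are all equal. Our hard instances use only flat columns, so all our bounds on $\rho(w,B)$ also hold for the unit ball of the norm. They involve two parameters:
\[
\Lambda=\sum_{k=1}^m\frac{w_k}{k},\qquad \Gamma=\max_k\, w_k\ln(ek),\qquad\text{for which}\quad \frac\Gamma2\le\Lambda\le(1+\ln\ln(em))\,\Gamma.
\]
Constants in asymptotic notation are absolute.

\myparagraph{Related work.} The following results assume entries in $[0,1]$. For one row with unit entries, Kleinberg \cite{Kl} found the optimal ratio $1-\Theta(1/\sqrt B)$. Building on \cite{DH}, Feldman et al.\ \cite{FHKMS} and Agrawal, Wang and Ye \cite{AWY} obtained ratio $1-\epsilon$ for general $m$ with $B$ depending on $n$. The latter paper also shows that $B=\Omega(\epsilon^{-2}\log m)$ is necessary. Molinaro and Ravi \cite{MR} removed the dependence on $n$, proving that $B=O(\frac{m^2}{\epsilon^2}\log\frac m\epsilon)$ suffices. Kesselheim, Radke, T\"onnis and V\"ocking \cite{KRTV} improved this to $O(\epsilon^{-2}\log(2d))$ for columns with at most $d$ nonzero entries. Theirs is the work closest to ours. Bounds logarithmic in $m$ were also obtained through online learning \cite{AD,GM}. Offline, Chekuri, Quanrud and Torres \cite{CQT} replaced sparsity by the $\ell_1$ norm of the columns, using an alteration step that orders entries by size.

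For small $B$ and integral decisions the known ratios are inverse polynomial in the sparsity or the number of rows \cite{KRTV,NR}. G\"obel et al.\ \cite{GHKSV} used a tree of nested intervals to bound the ratio for interval selection by $O((\log\log n)^2/\log n)$. Our hard instance for small $B$ develops that idea.

\myparagraph{Our results.} Our main result, Theorem~\ref{thm:main}, is a guarantee for every packing LP. For any $p\ge1$ it gives a $(1-4\epsilon)$-competitive algorithm with integral decisions as soon as
\begin{equation}\label{eq:avg}
B\ \ge\ \frac{72(p+1)}{\epsilon^2}\sum_j\frac{\pi_jx^*_j}{\OPT}\,\|a^j\|_p
\end{equation}
for some optimal $x^*$. With $p=1+\ln d$ this recovers the bound of \cite{KRTV}, and hence that of \cite{MR}. With $p=2$ it shows that columns of Euclidean length 1 need only $B=O(\epsilon^{-2})$, as in the single-row case, even if they are dense and have $\ell_1$ norm of order $\sqrt m$.

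Next we find the right measure of size for every symmetric norm. For all sufficiently small $\epsilon$, the least $B$ that allows ratio $1-\epsilon$ is $\Theta(\Gamma/\epsilon^2)$ (Theorem~\ref{thm:gamma}).

For the unit ball of $\ell_p$, $1\le p\le\infty$, we cover the whole range $B\ge1$ (Theorem~\ref{thm:lp}). Here $\Lambda=\Theta(\min\{p,\ln(em)\})$, and with $s=\Lambda/B$,
\begin{equation}\label{eq:range}
\frac1{\rho(w,B)}-1=\begin{cases}\Theta(\sqrt s)&\text{if }s\le1,\\ \Theta(s/\ln(es))&\text{if }s\ge1.\end{cases}
\end{equation}
If both $s$ and $B$ tend to infinity, then $\rho(w,B)=(1+o(1))(\ln s)/s$. The algorithm for large $s$ uses fractional decisions, as the model allows.

These results suggest that $B=O(\Gamma/\epsilon^2)$ might always suffice. This is false. Theorem~\ref{thm:free} gives a nearly exact test for when a guarantee independent of $m$ exists.

\myparagraph{High-level outline.} As in \cite{KRTV}, we re-solve the LP on the columns seen so far to decide whether to propose the current one. A proposal must then pass a filter. Each row tracks how far its consumption is ahead of schedule, and refuses an entry when this backlog would exceed a ceiling that increases with the entry's rank. An entry of rank $k$ is then refused with probability $O(k^{-2})$, so a union bound over the column is free of $m$. The ceilings require spare capacity proportional to $\Lambda$ (Section~\ref{sec:rf}). If each row knows roughly how its load divides among the ranks, $\Gamma$ is enough, and this division can be learned (Section~\ref{sec:quota}). Section~\ref{sec:small} treats small $B$.

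\section{RF for columns of bounded average norm}\label{sec:rf}

This section presents the algorithm \rf\ (Re-solve and Filter). We first separate the source of the proposals from the rule that admits them.

\myparagraph{Streams.} A \emph{stream} consists of random \emph{proposals} $b^1,\dots,b^N\in\R^m_+$ and $\sigma$-fields $\G_1\supseteq\dots\supseteq\G_{N+1}$ such that $b^t$ is $\G_t$-measurable. It has \emph{rate} $c$ if $\E[b^t_i\mid\G_{t+1}]\le c$ for all $i,t$. Note that the conditioning is on later steps. We use two kinds of streams, and set $b^t=0$ when nothing is proposed.

The \emph{independent stream} of a fractional solution $x$ draws a uniformly random column $j$ at each step, with replacement, and proposes it with probability $x_j$. The \emph{re-solving stream} of \cite{KRTV} solves at step $t$ an LP on the first $t$ columns, after shuffling them afresh. It proposes the current column with probability equal to its variable. In both cases $\G_t$ is generated by the column indices and coins of steps $t,t+1,\dots$. In the re-solving stream, given $\G_{t+1}$ and the computed solution, the current column is uniform among the first $t$. So the proposal has, in expectation, $1/t$ times the load and the profit of that solution.

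A \emph{filter} is an online rule that accepts or rejects each proposal.

\begin{lemma}\label{lem:filter}
Fix a profile $w$ and $c,\theta>0$. There is a filter that accepts load at most $Nc+\theta$ in each row and that, on any stream of rate $c$, rejects $b^t$ with probability at most $24\Lambda\|b^t\|_w/\theta$ given $\G_t$.
\end{lemma}

\myparagraph{Algorithm \rf.} The parameters are $w$ and $\epsilon$. Put $c=(1-\epsilon)B/n$ and $g_j=24\Lambda\|a^j\|_w/(\epsilon B)$.
\begin{enumerate}
\item Generate the re-solving stream whose LP at step $t$ has right-hand side $tc$ and discounted profits $\pi_j(1-g_j)^+$.
\item Apply the filter of Lemma~\ref{lem:filter} with $\theta=\epsilon B$. Set the variables of accepted columns to 1 and all others to 0.
\end{enumerate}

\begin{theorem}\label{thm:main}
Fix a profile $w$ and $\epsilon\in(0,1)$. On every instance of \eqref{LP}, algorithm \rf\ returns a feasible solution. For every feasible $x$, its expected value is at least
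\[
\sum_j\pi_jx_j\Big(1-3\epsilon-\frac{72\Lambda\|a^j\|_w}{\epsilon B}\Big)^+ .
\]
In particular, $\rho(w,B)\ge1-30\sqrt{\Lambda/B}$.
\end{theorem}

The profile $w_k=k^{-1/p}$ has $\Lambda\le p+1$ and $\|a\|_w\le\|a\|_p$, which gives \eqref{eq:avg}.

\subsection{Backlog filters}

All our filters have the following form. There is a \emph{drain} $c'\ge0$, and each row $i$ has a non-increasing \emph{scale} $\sigma_i:(0,\infty)\to(0,\infty)$ with finite integral $\theta_i$. Write $H_i(v)=\int_0^v\sigma_i$. Row $i$ keeps a backlog $Q_i$, initially 0. Each entry $b^t_i$ receives a \emph{level} $v^t_i>0$, and row $i$ \emph{vetoes} the proposal if
\[
b^t_i>0\quad\text{and}\quad Q_i+b^t_i>H_i(v^t_i).
\]
If no row vetoes, the proposal is accepted and added to $Q$. In either case each $Q_i$ is then replaced by $(Q_i-c')^+$. The backlog stays below $\theta_i$, so the accepted load of row $i$ is at most $Nc'+\theta_i$.

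\begin{lemma}\label{lem:veto}
Let $(b^t,v^t)$ be $\G_t$-measurable. Suppose that almost surely, for all $i,t$ and $v>0$,
\begin{equation}\label{eq:cond}
\E\big[(e^{b^t_i/\sigma_i(v)}-1)\,\ind\{v^t_i\ge v\}\ \big|\ \G_{t+1}\big]\le c'/\sigma_i(v).
\end{equation}
Then, given $\G_t$, row $i$ vetoes at step $t$ with probability at most $\exp(b^t_i/\sigma_i(v^t_i)-v^t_i)$.
\end{lemma}

The backlog evolves forward in time, while \eqref{eq:cond} conditions on the future. The proof, in Appendix~\ref{app:veto}, reconciles the two through the classical duality between reflected and absorbed processes \cite{Si}.

Let $\omega(v)=w_k$ for $\ln k<v\le\ln(k+1)$, with $\omega(v)=w_1$ for $v\le0$ and $\omega(v)=0$ for $v>\ln(m+1)$. Then $\int_0^\infty\omega\le\Lambda$. We also use the inequality
\begin{equation}\label{eq:thin}
(1-z)^+(e^z-1)\le z\qquad(z\ge0).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:filter}]
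Use drain $c$, and in every row the scale $\sigma(v)=\frac\theta8\big(\omega(v/4)/\Lambda+e^{-v/4}\big)$, whose integral is at most $\theta$. For a proposal $b\neq0$, put $g=8\Lambda\|b\|_w/\theta$ and draw an independent uniform $U\in[0,1]$. (To apply Lemma~\ref{lem:veto}, add the $U$'s of steps $t,t+1,\dots$ to $\G_t$.) If $U<g$, reject $b$ and replace it by 0. Otherwise give its entry of rank $k$ the level
\begin{equation}\label{eq:level}
4\ln\max\{k+1,\ U/g\}.
\end{equation}
This entry $b_i$ is at most $g\theta w_k/(8\Lambda)$, and $w_k\le\Lambda$. Whichever term attains the maximum, it follows that $b_i/\sigma(v_i)\le U$.

Fix $v$ and let $z=b_i/\sigma(v)$. The entry contributes to \eqref{eq:cond} only if $v_i\ge v$, which forces $U\ge z$. By \eqref{eq:thin} its mean contribution is at most $z$, so \eqref{eq:cond} holds. By Lemma~\ref{lem:veto}, given $U\ge g$ some row vetoes with probability at most $e\sum_k(k+1)^{-2}(g/U)^2\le2(g/U)^2$. The rejection probability is thus at most $g+\int_g^\infty2(g/u)^2du=3g$.
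\end{proof}

\subsection{The value of the sampled LP's}

The same filter shows that the LP's solved by \rf\ have large value. We pass to sampling with replacement in the manner of Hoeffding \cite{Ho}.

\begin{lemma}\label{lem:couple}
Draw $t\le n$ columns uniformly with replacement. Let $y\ge0$ be a random vector such that $y_j$ is at most the number of draws of $j$. Then $y$ can be coupled with a uniformly random $t$-subset $S\subseteq[n]$ so that $\E[y\mid S]\le\ind_S$.
\end{lemma}
\begin{proof}
Extend the set of drawn columns uniformly to a set $S$ of size $t$. By symmetry $S$ is uniform, and given $S$ each draw is uniform in $S$.
\end{proof}

Thus, if $y$ always satisfies some packing constraints, the LP on $S$ with these constraints has expected value at least that of $y$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The accepted load is at most $nc+\epsilon B=B$. The stream has rate $c$, so a proposed column $j$ is accepted with probability at least $(1-g_j)^+$. Step $t$ therefore earns at least $\E[V_t]/t$ in expectation, where $V_t$ is the value of its LP.

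Let $\alpha=\sqrt{n/t}$. Run the independent stream of $x$, which has rate $B/n$, for $t$ steps through the filter with $\theta=\epsilon B/\alpha$. A proposal of column $j$ is rejected with probability at most $\alpha g_j$, and the accepted load is at most $(1+\alpha\epsilon)tB/n$. Scaling by $(1-\epsilon)/(1+\alpha\epsilon)$ and applying Lemma~\ref{lem:couple} gives
\[
\frac{\E[V_t]}t\ge\frac1n\sum_j\pi_jx_j(1-g_j)^+(1-\alpha g_j)^+\frac{1-\epsilon}{1+\alpha\epsilon}
\ge\frac1n\sum_j\pi_jx_j\big(1-(1+\alpha)(\epsilon+g_j)\big)^+ .
\]
Sum over $t$, using convexity and the fact that the average of $\alpha$ is at most 2. For the last claim take $\epsilon=\sqrt{24\Lambda/B}$; if this is at least 1 there is nothing to prove.
\end{proof}

\section{RF with quotas}\label{sec:quota}

The filter above reserves room as though every rank could carry the full load of a row. Removing this waste gives the optimal order for every profile.

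\begin{theorem}\label{thm:gamma}
For every profile $w$ and every $B>0$,
\[
\Omega\big(\min\{1,\sqrt{\Gamma/B}\}\big)\ \le\ 1-\rho(w,B)\ \le\ O\big(\sqrt{\Gamma/B}+m^8\,\Gamma/B\big).
\]
The upper bound is attained with integral decisions.
\end{theorem}

The lower bound is a variant of the construction in \cite{AWY} and is proved in Appendix~\ref{app:lower}. For the upper bound, scale so that $\Gamma=1$. An entry of rank $k$ is then at most $w_k\le1/\ln(ek)\le1$.

\myparagraph{Quotas.} A \emph{quota} is an $m\times m$ matrix $f$ with $f_{ik}\ge1/m$ and $\sum_kf_{ik}\le2$. Let $V(T,\beta)$ be the value of the LP on the column set $T$ with right-hand side $\beta$. Let $V(T,\beta,f)$ be its value when, in addition, the entries of rank $k$ may load row $i$ by at most $f_{ik}\beta$. If a feasible solution has these loads equal to $\ell_{ik}$, \emph{its quota} is $f_{ik}=\ell_{ik}/\beta+1/m$. Put $\beta_0=(3m)^8$.

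A known quota can be followed at almost no cost.

\begin{lemma}\label{lem:quota}
Let $T$ be a set of $N$ columns, $f$ a quota, and $\beta_t=t\beta/N$.
\begin{enumerate}
\item[(i)] A uniformly random $t$-subset $S\subseteq T$ satisfies
\[
\E\,V(S,\beta_t,2f)\ge\big(1-24/\sqrt{\beta_t}-4m^3/\beta_t\big)\,\tfrac tN\,V(T,\beta,f).
\]
\item[(ii)] Let $\beta\ge\beta_0$. There is an integral online algorithm that, given $f$ and the columns of $T$ in random order, uses load at most $\beta$ and earns $(1-O(1/\sqrt\beta))V(T,\beta,f)$ in expectation.
\end{enumerate}
\end{lemma}

Moreover, a quota read from one sample is good for another, however ties between optimal solutions are broken.

\begin{lemma}\label{lem:learn}
Let $\beta\ge\beta_0$. Split a set $P$ of $2N$ columns uniformly into halves $S$ and $T$, and let $f$ be the quota of any optimal solution for $V(S,\beta)$. Then
\[
\E\,V(T,\beta,f)\ge\E\,V(S,\beta)-O(1/\sqrt\beta)\,V(P,2\beta).
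\]
\end{lemma}

\myparagraph{Algorithm Quota \rf.} If $n\le B$, accept everything. Otherwise insert zero columns at random positions to make $n$ a power of 2. We use the doubling schedule of \cite{AWY}, with a phase for each $N\in\{1,2,4,\dots,n/2\}$ such that $\beta=NB/n\ge\beta_0$. The phase computes the quota of an optimal solution for $V(S,\beta)$, where $S$ consists of the first $N$ columns. It then serves the set $T$ of the next $N$ columns by Lemma~\ref{lem:quota}(ii). Columns outside all phases are rejected.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:gamma}]
The values $\beta$ of the phases add up to a number in $[B-2\beta_0,B]$, so the solution is feasible. Fix a phase. Lemma~\ref{lem:quota}(i), applied to all $n$ columns and the quota of an optimal solution, gives $\E\,V(S,\beta)\ge(1-O(1/\sqrt\beta))\frac\beta B\OPT$. Restricting an optimal dual solution of \eqref{LP} gives $\E\,V(S\cup T,2\beta)\le\frac{2\beta}B\OPT$. By Lemmas~\ref{lem:learn} and~\ref{lem:quota}(ii), the phase earns at least $(\beta-O(\sqrt\beta))\OPT/B$ in expectation. Summing over the phases gives $(B-2\beta_0-O(\sqrt B))\OPT/B$.
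\end{proof}

\section{Scaled RF}\label{sec:small}

When $B$ is below $\Lambda$, we let the filter exceed the capacity by a known factor and scale its decisions down. Throughout this section $s=\Lambda/B$.

\myparagraph{Algorithm Scaled \rf.} Fix $\kappa\ge2$. Propose nothing at steps $t\le n/\kappa$, and afterwards use the re-solving stream with the original profits and right-hand side $B$. Apply the backlog filter with drain $e^\kappa B/n$, scale
\[
\sigma(v)=\frac1\kappa\,\omega\Big(\frac{v-2\kappa}{1+1/\kappa}\Big)+Be^{-v},
\]
and level $2\kappa+(1+1/\kappa)\ln(k+1)$ for rank $k$. Set the variable of each accepted column to $1/M$, where $M=e^\kappa+3+(1+1/\kappa)s/\kappa$.

\begin{lemma}\label{lem:scaled}
If $B\ge w_1$, then $\rho(w,B)\ge(1-1/\kappa)(1-\kappa e^{-\kappa})/M$.
\end{lemma}
\begin{proof}
The scale has integral at most $2w_1+(1+1/\kappa)\Lambda/\kappa+B$, so the accepted load is at most $MB$ and the solution is feasible. The stream has rate $\kappa B/n$. An entry $b_i$ of level at least $v$ has $z=b_i/\sigma(v)\le\kappa$, and hence $e^z-1\le ze^\kappa/\kappa$. This gives \eqref{eq:cond}. By Lemma~\ref{lem:veto}, a proposal is rejected with probability at most $e^{-\kappa}\sum_k(k+1)^{-1-1/\kappa}\le\kappa e^{-\kappa}$. The LP of step $t$ has expected value at least $t\,\OPT/n$, so each step $t>n/\kappa$ proposes expected profit at least $\OPT/n$.
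\end{proof}

The matching hard instance is a forest whose leaves are the rows. Almost all profit belongs to roots, but a node looks like a root until a column above it arrives.

\begin{lemma}\label{lem:forest}
Let $\tau_1,\dots,\tau_R>0$ have sum at most $\eta\le1/2$. Let $z_r$ be positive integers and let $0<u_r\le B/z_r$. Put
\[
D_r=\big\lceil3\eta^{-2}\tau_r^{-1}\ln(1/\tau_r)\big\rceil,\qquad K_r=\prod_{q\le r}(D_q+1)^{z_q}.
\]
There is a distribution over LP's with $\prod_r(D_r+1)^{z_r+1}$ rows and right-hand side $B$ such that:
\begin{enumerate}
\item[(i)] each column has, for some $r$, at most $K_r$ nonzero entries, all equal to $u_r$;
\item[(ii)] $\OPT\ge\sum_rz_ru_r-\eta B$ always;
\item[(iii)] every online algorithm has expected value at most $(1+6\eta)B$.
\end{enumerate}
\end{lemma}

Two choices of the parameters, made in Appendix~\ref{app:params}, give the remaining theorems.

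\begin{theorem}\label{thm:lp}
Let $1\le p\le\infty$, $w_k=k^{-1/p}$ and $B\ge1$. Then \eqref{eq:range} holds. As $s\to\infty$, uniformly in $p$, $m$ and $B$,
\[
(1-o(1))\frac{\ln s}s\ \le\ \rho(w,B)\ \le\ \Big(1+\frac1{\lfloor B\rfloor}+o(1)\Big)\frac{\ln s}s .
\]
\end{theorem}

\begin{theorem}\label{thm:free}
Let $w_1\ge w_2\ge\dots>0$ be an infinite sequence, and let $\rho_\infty(B)=\inf_m\rho((w_1,\dots,w_m),B)$. If $\sum_kw_k/k<\infty$, then $\rho_\infty(B)\to1$ as $B\to\infty$. If $\sum_{k\ge16}w_k/(k\ln\ln\ln k)=\infty$, then $\rho_\infty(B)=0$ for every $B$.
\end{theorem}

For $w_k$ of order $1/(\ln k\,(\ln\ln k)^c)$, a guarantee independent of $m$ therefore exists exactly when $c>1$. The case $c=0$ has bounded $\Gamma$, so the upper bound in Theorem~\ref{thm:gamma} needs some term that depends on $m$.

\section{Open problems}

For a general profile and $\Lambda\le B\le m^{16}\Gamma$, our bounds on $1-\rho(w,B)$ differ by a factor $O(\sqrt{\Lambda/\Gamma})$, which can be of order $\sqrt{\log\log m}$. Can the factor $m^8$ in Theorem~\ref{thm:gamma} be replaced by a power of $\log\log m$? The two tests in Theorem~\ref{thm:free} also differ by a triple logarithm, and we do not know the exact criterion. Finally, we have not determined the leading constant of the loss for large $B$.

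\appendix

\section{Proof of Lemma~\ref{lem:veto}}\label{app:veto}

Fix a row and drop its index. Let $Q^r$ be the backlog after step $r$. Define $\Psi$ to be 0 on $(-\infty,0]$, $H^{-1}$ on $(0,\theta)$, and $\infty$ on $[\theta,\infty)$. Since $\sigma$ is non-increasing,
\begin{equation}\label{eq:convex}
\Psi(y+h)\ge\Psi(y)+h/\sigma(\Psi(y))\qquad(0<y<\theta,\ h\in\R).
\end{equation}
Set $Y_{t-1}=H(v^t)-b^t$. For $r=t-1,\dots,1$ set
\[
Y_{r-1}=\begin{cases}Y_r+c'-b^r\ind\{v^r\ge\Psi(Y_r)\}&\text{if }0<Y_r<\theta,\\ Y_r&\text{otherwise.}\end{cases}
\]
Then $Y_r$ is $\G_{r+1}$-measurable.

Suppose that the row vetoes at step $t$. We claim that for each $r<t$, either $Y_r\le0$ or $Q^r>Y_r$. This holds for $r=t-1$, and the first alternative passes from $r$ to $r-1$. So let $Q^r>Y_r>0$, which implies $Y_r<\theta$. If step $r$ added $b^r>0$ to the backlog, then $H(v^r)\ge Q^{r-1}+b^r>Y_r$. The indicator is then 1, and $Q^{r-1}=Q^r+c'-b^r>Y_{r-1}$. If it added nothing, then $Q^{r-1}=Q^r+c'>Y_{r-1}$. This proves the claim. As $Q^0=0$, a veto implies $Y_0\le0$.

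If $0<Y_r<\theta$, put $\lambda=1/\sigma(\Psi(Y_r))$. By \eqref{eq:convex} and \eqref{eq:cond},
\[
\E[e^{-\Psi(Y_{r-1})}\mid\G_{r+1}]\le e^{-\Psi(Y_r)}e^{-\lambda c'}(1+\lambda c')\le e^{-\Psi(Y_r)}.
\]
For other values of $Y_r$ the outer inequality is trivial. Hence
\[
\Pr(Y_0\le0\mid\G_t)\le\E[e^{-\Psi(Y_0)}\mid\G_t]\le e^{-\Psi(H(v^t)-b^t)}\le e^{b^t/\sigma(v^t)-v^t},
\]
where the last step is \eqref{eq:convex} again. \qed

\section{Proof of Lemma~\ref{lem:quota}}

\myparagraph{The filter.} Let $0<g\le1/m$. Consider a stream of rate $c$ in which the entries of rank $k$ in row $i$ have rate $2f_{ik}c$. Use drain $(1+g)c$, the levels \eqref{eq:level} with this $g$ and an independent uniform $U$, and the scales
\[
\sigma_i(v)=\frac1g\Big(e^{-v/4}+2\sum_{k:\ v\le4\ln(k+1)}f_{ik}w_k\Big).
\]
Since $w_k\ln(k+1)\le1$, we have $\theta_i\le20/g$.

To check \eqref{eq:cond}, fix $v$ and let $z=b_i/\sigma_i(v)$ for an entry of rank $k$. If $v>4\ln(k+1)$, the entry contributes only when $U\ge ge^{v/4}\ge z$, so its mean contribution is at most $z$ by \eqref{eq:thin}. Otherwise $z\le w_k/\sigma_i(v)\le1$, so $e^z-1\le z+zw_k/\sigma_i(v)$. The terms $z$ have total expectation at most $c/\sigma_i(v)$. The extra terms have total expectation at most
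\[
\sum_{k:\ v\le4\ln(k+1)}\frac{2f_{ik}c\,w_k}{\sigma_i(v)^2}\le\frac{gc}{\sigma_i(v)}.
\]
So \eqref{eq:cond} holds. The same two cases show that $b_i/\sigma_i(v_i)\le1$. As in Lemma~\ref{lem:filter}, a proposal is rejected with probability at most $\int_0^1\min\{1,2(g/u)^2\}du\le3g$.

\myparagraph{Part (i).} We may assume $\beta_t\ge4m^3$. Run the independent stream of an optimal solution for $V(T,\beta,f)$ for $t$ steps through this filter, with $c=\beta/N$ and $g=1/\sqrt{\beta_t}$. The accepted load is at most $(1+21g)\beta_t$, and we divide by $1+21g$.

Discard everything if, for some $i,k$, the proposed entries of rank $k$ load row $i$ by more than $2f_{ik}\beta_t$. Given any one step, the others contribute a load with mean and variance at most $f_{ik}\beta_t$. To cause a discard, this load must exceed its mean by $f_{ik}\beta_t-1\ge f_{ik}\beta_t/2$. By Chebyshev's inequality and a union bound over $i,k$, the conditional probability of a discard is at most $4m^3/\beta_t$. We keep at least a $1-24g-4m^3/\beta_t$ fraction of the expected proposed profit, and Lemma~\ref{lem:couple} gives (i).

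\myparagraph{Part (ii).} Put $g=1/\sqrt\beta$ and $c=(1-21g)\beta/N$. Filter the re-solving stream whose LP at step $t$ has right-hand side $tc$ and rank bounds $2f_{ik}tc$. The accepted load is at most $(1+g)Nc+20/g\le\beta$. By (i), step $t$ earns at least
\[
(1-3g)(1-21g)\big(1-24/\sqrt{\beta_t}-\min\{1,4m^3/\beta_t\}\big)\,V(T,\beta,f)/N.
\]
The two subtracted terms have averages over $t$ at most $48g$ and $4m^3(1+\ln\beta)/\beta$. The latter is $O(g)$ because $\beta\ge\beta_0$. \qed

\section{Proof of Lemma~\ref{lem:learn}}

Let $V=V(P,2\beta)$, which we may assume positive. Let $x^*$ and $y^*$ be optimal primal and dual solutions for it, and write $|\cdot|$ for the $\ell_1$ norm. By complementary slackness,
\begin{equation}\label{eq:cs}
x^*_j<1\quad\Longrightarrow\quad\pi_j\le y^*\cdot a^j\le|y^*|\le V/(2\beta).
\end{equation}
Put $\epsilon=16/\sqrt\beta$ and $\eta=1/(2m)$, so that $\epsilon\le\eta$. Extend $a^j$ to $\hat a^j\in\R^{m+m^2}$ by adding rows $(i,k)$, holding $a^j_i$ if that entry has rank $k$ and 0 otherwise. For prices $y=(y',y'')\ge0$ on the old and new rows, let $\varphi_j(y)=(\pi_j-y\cdot\hat a^j)^+$.

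Let $\xi_j=1$ on $S$ and $\xi_j=-1$ on $T$. We generate the split by pairing the columns at random and separating each pair with a fair coin. We condition on the pairing throughout.

\myparagraph{Reduction to two suprema.} Let $V^+$ be the value of the LP on $T$ with right-hand side $(1+\epsilon)\beta$ in the old rows and $f_{ik}\beta$ in the new ones. Then $V^+\le(1+\epsilon)V(T,\beta,f)$ and $V^+\le V$. Weak duality with $y^*$ gives $\E V^+\le(1+\epsilon)V/2$.

An optimal dual solution for $V^+$ has coordinates at most $mV/\beta$. Round them up to multiples of $V/\beta^2$. The result $y$ lies in a fixed grid $\mathcal Y$ of at most $(m\beta+2)^{2m^2}$ points, and
\[
D:=\sum_{j\in T}\varphi_j(y)+(1+\epsilon)\beta|y'|+\beta f\cdot y''\le V^++4mV/\beta .
\]
It suffices to show that $\E[V(S,\beta)-D]\le O(\epsilon)V$. Define the following functions of $y$:
\[
X=\sum_{j\in P}\xi_jx^*_j\varphi_j,\qquad Z=\sum_{j\in P}\xi_j(1-x^*_j)\varphi_j,\qquad W=\sum_{j\in T}(1-x^*_j)\varphi_j .
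\]
The solution that defines $f$ loads row $(i,k)$ by $f_{ik}\beta-\beta/m$. Weak duality on $S$ therefore gives
\[
V(S,\beta)-D\le X+Z-\epsilon\beta|y'|-2\eta\beta|y''|.
\]
Also $\sum_T\varphi_j\le D-\beta|y'|$ and $\sum_Px_j^*\varphi_j\ge V-2\beta|y|$, so $W\le D-V/2+\beta|y''|+X/2$. Writing $Z=(Z-\eta W)+\eta W$, we obtain
\begin{equation}\label{eq:split}
V(S,\beta)-D\le\eta\Big(D-\frac V2\Big)+\max_{y\in\mathcal Y}(Z-\eta W)+\sup_{y\ge0}\Big(\big(1+\tfrac\eta2\big)X-\epsilon\beta|y|\Big).
\end{equation}
The first term has expectation at most $O(\epsilon)V$.

\myparagraph{The second term.} Fix $y$ and let $r_j=(1-x^*_j)\varphi_j$, which lies in $[0,V/(2\beta)]$ by \eqref{eq:cs}. Then $Z-\eta W=(1+\frac\eta2)Z-\frac\eta2\sum_Pr_j$. Here $Z$ is a sum of independent terms $\pm(r_j-r_{j'})$, one per pair, whose squares add up to at most $\frac V{2\beta}\sum_Pr_j$. With $\lambda=\eta\beta/V$, the inequality $\cosh u\le e^{u^2/2}$ gives $\E e^{\lambda(Z-\eta W)}\le1$. The second term thus has expectation at most
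\[
\lambda^{-1}\ln|\mathcal Y|\le4m^3\ln(m\beta+2)\,V/\beta=O(\epsilon)V.
\]

\myparagraph{The third term.} We have $\varphi_j=\pi_j-\min\{\pi_j,y\cdot\hat a^j\}$, and $\sum\xi_jx^*_j\pi_j$ has mean zero. Let $P_1$ and $P_2$ consist of the first and second members of the pairs, so the signs within each are independent. Put $h=\epsilon\beta/4=4\sqrt\beta$. By symmetry of the signs, the third term has expectation at most $2(M_1+M_2)$, where
\[
M_q=\E\sup_{y\ge0}\Big(\sum_{j\in P_q}\xi_jx^*_j\min\{\pi_j,y\cdot\hat a^j\}-h|y|\Big).
\]
The contraction principle \cite{LT} states that, for independent signs, real functions $A,u_j$ and 1-Lipschitz maps $\phi_j$,
\[
\E\sup_y\Big(A(y)+\sum_j\xi_j\phi_j(u_j(y))\Big)\le\E\sup_y\Big(A(y)+\sum_j\xi_ju_j(y)\Big).
\]
(Treat one sign at a time: averaging over $\xi_j$ gives half a supremum over pairs $y,\tilde y$, in which $\phi_j$ appears only through $|\phi_j(u_j(y))-\phi_j(u_j(\tilde y))|$.) Apply it with $\phi_j(u)=\min\{x^*_j\pi_j,u\}$ and
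\[
u_j(y)=x^*_j\sum_\ell\min\{\pi_j,y_\ell\hat a^j_\ell\}=\sum_\ell\int_0^{y_\ell}x^*_j\hat a^j_\ell\,\ind\{\tau\hat a^j_\ell<\pi_j\}\,d\tau,
\]
where $\ell$ ranges over old and new rows. With $G(\ell,\tau)=\{j\in P_q:0<\tau\hat a^j_\ell<\pi_j\}$, this gives
\begin{equation}\label{eq:layer}
M_q\le\sum_\ell\int_0^\infty\E\Big(\sum_{j\in G(\ell,\tau)}\xi_jx^*_j\hat a^j_\ell-h\Big)^+d\tau .
\end{equation}

Fix $\ell$ and $\tau$, and let all sums range over $G(\ell,\tau)$. Let $c_j=x^*_j\hat a^j_\ell$, let $k_j$ be the rank of the entry $\hat a^j_\ell$ in $a^j$, and let $\nu=\sum c_j/\ln(ek_j)$, which we may assume positive. Since $\sum c_j^2\le\nu$, Hoeffding's inequality bounds the integrand in \eqref{eq:layer} by
\[
\int_h^\infty e^{-u^2/(2\nu)}du\le\frac\nu h\,e^{-8\beta/\nu}.
\]
As $\sum c_j\le2\beta$, the indices with $\ln(ek_j)\ge4\beta/\nu$ contribute at most $\nu/2$ to $\nu$. The others therefore have total $c_j$ at least $\nu/2$, and each has $k_j^{-2}\ge e^{-8\beta/\nu}$. So the integrand is at most $\frac2h\sum c_jk_j^{-2}$.

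Integrating over $\tau$ turns $c_j$ into $x^*_j\pi_j$. Each rank occurs at most twice among the nonzero entries of $\hat a^j$. Hence $M_q\le\frac4hV\sum_kk^{-2}=O(\epsilon)V$, which bounds the last term of \eqref{eq:split}. \qed

\section{Proof of the lower bound in Theorem~\ref{thm:gamma}}\label{app:lower}

Let $k$ attain $\Gamma$ and put $z=\max\{1,\lfloor\log_2k\rfloor\}$, so that $zw_k\ge\Gamma/3$. Put $N=N_0+\lceil B/(zw_k)\rceil$ for a large constant $N_0$, and $F=\lceil\sqrt N\rceil$. We build $0/1$ instances with at most $k$ rows and right-hand side at least $Nz$. Rescaled to right-hand side $B$, they have entries at most $w_k$. It suffices to force a relative loss of $\Omega(1/\sqrt N)$.

A \emph{group} has $2N$ regular columns of profit 1, with independent uniform types in $\{0,1\}$, and $F$ fillers of profit $1/2$ and type 1. Let $X_0,X_1$ count its regular columns by type, and let $\phi$ be the amount of fillers accepted. We arrange that regret adds over groups, and that the regret of a group is nonnegative and is
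\begin{equation}\label{eq:regret}
\text{at least }\phi/2\text{ if }X_0\le X_1,\qquad\text{at least }(F-\phi)/2\text{ if }X_0\ge X_1+2F.
\end{equation}

If $k=1$, use one group and one row with right-hand side $N$. Columns of type 1 have entry 1, and those of type 0 are replaced by zero columns of profit 0. The two cases read $X_1\ge N$ and $X_1\le N-F$, and \eqref{eq:regret} is immediate.

If $k\ge2$, use $z$ independent groups, rows indexed by $\{0,1\}^z$, and right-hand side $3Nz$. A column of type $y$ in group $q$ has entry 1 in the rows whose $q$th bit is $y$. Add $3Nz$ all-ones columns of profit 1. If amounts $\ell_0,\ell_1$ of the two types are accepted from a group, call its profit minus $\max\{\ell_0,\ell_1\}$ its \emph{surplus}. A feasible solution has value at most $3Nz$ plus the total surplus. Offline, equality can be reached for any choices in the groups by filling up with all-ones columns. In the first case of \eqref{eq:regret} the surplus is at most $X_0-\phi/2$, while $X_0$ is attainable. In the second it is at most $X_1+\phi/2$, while $X_1+F/2$ is attainable.

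A filler precedes the $N$th regular arrival of its group with probability at least $1/3$. Independently, with probability at least $3/4$, the two type counts among the first $N$ regular arrivals differ by at most $2\sqrt N$. Given any such history, each case of \eqref{eq:regret} has probability $\Omega(1)$ by the central limit theorem. So each filler causes expected regret $\Omega(1)$, whatever the algorithm does with it. The total is $\Omega(z\sqrt N)$, while $\OPT=O(zN)$ always. \qed

\section{Proof of Lemma~\ref{lem:forest}}

\myparagraph{The instance.} Take node sets $V_0,\dots,V_R$ with $|V_R|=1$ and $|V_{r-1}|=(D_r+1)^{z_r+1}|V_r|$. The rows are the nodes of $V_0$. Choose independent uniformly random injections
\[
\psi_r:V_r\times\{0,1,\dots,D_r\}^{z_r}\to V_{r-1},
\]
and call the nodes $\psi_r(v,\cdot)$ the children of $v$. For each $v\in V_r$ with $r\ge1$, each \emph{slot} $q\in[z_r]$ and each \emph{symbol} $d\in[D_r]$, there is a column of height $r$ and profit $u_r/(D_r|V_r|)$. It \emph{covers} the children $\psi_r(v,y)$ with $y_q=d$ and all their descendants, and has entry $u_r$ in the rows it covers. Symbol 0 has no column. Part (i) is clear.

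The columns of height $r$ have total profit $z_ru_r\le B$. Call a node without a parent a \emph{root}. For $r<R$, the fraction of non-roots in $V_r$ is $1/(D_{r+1}+1)\le\tau_{r+1}$. So the columns of all non-roots have total profit at most $\eta B$. A row descends from at most one root, and is covered by at most one column per slot of that root. Accepting all columns of all roots is thus feasible, which proves (ii).

\myparagraph{A heavily loaded row.} Generate the order by independent uniform arrival times $t_j\in[0,1]$. For $h\in[-\eta,1]$, let $W_1,\dots,W_R$ be consecutive intervals of lengths $\tau_1,\dots,\tau_R$ starting at $h$. Define a path $v_R,\dots,v_0$ from the top node. In each slot of $v_r$, choose uniformly one of the columns arriving in $W_r$ and record its symbol, or record 0 if there is none. The recorded symbols determine the child $v_{r-1}$. Every chosen column covers the row $v_0$.

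Fix $r\ge1$. Let $\mathcal H$ consist of all arrival times, the algorithm's coins, the maps $\psi_1,\dots,\psi_r$, and the subset of $V_r$ covered by each column of height above $r$ that arrives by the end of $W_r$. This determines the algorithm's decisions $x_j$ up to that time.

Call a node of $V_r$ \emph{free} if it lies in none of these subsets. Roots are free. So is $v_r$, because the columns covering it are the chosen columns of greater height, which arrive after $W_r$. For $r<R$, composing $\psi_{r+1}$ with the transposition of two free nodes preserves the distribution and $\mathcal H$, and exchanges their roles as $v_r$. Hence, given $\mathcal H$, each free node equals $v_r$ with probability at least $1/|V_r|$. This is trivially true for $r=R$ as well.

For a column $j$, let $r=r(j)$ be its height and let $N_j$ be the number of columns of its node and slot that arrive in $W_r$. Let $x'_j=x_j$ if its node is a root, and $x'_j=0$ otherwise. Since the load of $v_0$ is at most $B$,
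\[
B\ge\E\sum_j\frac{u_rx'_j\ind\{t_j\in W_r\}}{|V_r|N_j}=\E\sum_j\pi_jx'_j\frac{D_r}{N_j}\ind\{t_j\in W_r\}.
\]
Given $t_j\in W_r$, the variable $N_j-1$ is dominated by a binomial with mean $\mu=\tau_rD_r\ge1/\eta$. By the Chernoff bound, $N_j>(1+2\eta)\mu$ has conditional probability at most $e^{-\eta^2\mu/3}\le\tau_r$. Therefore
\[
(1+2\eta)B\ge\sum_j\frac{\pi_j}{\tau_r}\E\big[x'_j\ind\{t_j\in W_r\}\big]-\sum_j\pi_j\Pr(t_j\in W_r).
\]
Integrate over $h\in[-\eta,1]$. For each $t_j$, the shifts with $t_j\in W_r$ have measure exactly $\tau_r$. So $\E\sum_j\pi_jx'_j\le(1+\eta)(1+2\eta)B+\eta B$. Adding $\eta B$ for the non-roots proves (iii). \qed

\section{Proofs of Theorems~\ref{thm:lp} and~\ref{thm:free}}\label{app:params}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
Let $s\to\infty$. Lemma~\ref{lem:scaled} with $\kappa=\ln s-2\ln\ln s$ gives the lower bound on $\rho$.

For the upper bound, let $I(y)=\int_0^ye^{-v/p}dv$. This function is concave, and $I(\ln m)\le\Lambda\le1+I(\ln m)$. Let $L=\min\{\ln m,\,p\ln s\}$. Since $\Lambda\ge s$, we have $I(L)\ge(1-1/s)^2\Lambda$. Since $I(\ln m)\ge\frac12\min\{p,\ln m\}$, we have $L\le2\Lambda\ln s$.

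Apply Lemma~\ref{lem:forest} with $\eta=1/\ln s$, $\tau_r=\eta/(2s)$ and $z_r=z=\lfloor B\rfloor$. Then $\delta=\ln(D_r+1)$ satisfies $\ln s\le\delta\le(1+o(1))\ln s$. Take $R=\lfloor L/((z+1)\delta)\rfloor\le2s$ and $u_r=K_r^{-1/p}=e^{-rz\delta/p}$. The instance has at most $e^L\le m$ rows, and its columns have $\ell_p$ norm at most 1. Moreover,
\[
\sum_{r=1}^Rzu_r\ge\frac{I((R+1)z\delta)}\delta-z\ge\frac z{z+1}\cdot\frac{I(L)}\delta-B\ge(1-o(1))\frac z{z+1}\cdot\frac{sB}{\ln s}.
\]
Parts (ii) and (iii) of the lemma give the upper bound on $\rho$. This also proves \eqref{eq:range} for large $s$.

For bounded $s$, note that $\Lambda\le\min\{p+1,\ln(em)\}$. The choice $k=\min\{m,\lfloor e^p\rfloor\}$ shows that $\Gamma\ge\min\{p,\ln(em)\}/e$. So $\Gamma=\Theta(\Lambda)$, and Theorem~\ref{thm:gamma} gives $1-\rho=\Omega(\sqrt s)$. Theorem~\ref{thm:main} gives $1-\rho=O(\sqrt s)$, and Lemma~\ref{lem:scaled} with $\kappa=2$ gives $\rho=\Omega(1)$.
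\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
The first claim follows from Theorem~\ref{thm:main}. For the second, apply Lemma~\ref{lem:forest} with $\eta=1/2$, $\tau_r=1/(4r^2)$ and $z_r=\lceil2^r/\ln(r+1)\rceil$. Then $\ln(D_r+1)=O(\ln(r+1))$, so $K_r\le k_r:=\lceil e^{A2^r}\rceil$ for an absolute constant $A\ge3$. With $u_r=\min\{w_{k_r},B/z_r\}$, all columns satisfy $\|a\|_w\le1$.

The terms of the divergent series with $k_r<k\le k_{r+1}$ add up to at most $w_{k_r}\ln k_{r+1}/\ln\ln\ln k_r=O(z_rw_{k_r})$. Hence $\sum_rz_ru_r=\infty$. As $R$ grows, $\OPT$ tends to infinity, while every online algorithm earns at most $4B$ in expectation.
\end{proof}

\end{document}
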